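\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\gmax}{g_{\max}}
\newcommand{\vmax}{v_{\max}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\operatorname{poly}}

\title{A Short Proof of the Byzantine Knapsack Secretary Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Byzantine secretary model, green elements arrive at random times, red
elements arrive when an adversary wishes, and the algorithm cannot tell them
apart. Bradac, Gupta, Singla and Zuzic proved that a knapsack of size
$K\ge\poly(\e^{-1}\log n)$ can still be filled online with a $(1-\e)$ fraction
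of the optimal green value, once the most valuable green element is left out of
the benchmark.

We give a short, self-contained proof of this theorem. The algorithm keeps a
single price, which is regularly reset to zero. Because of the resets, a green
element is unlikely to have any influence on the price at a given moment. This
observation replaces the concentration inequalities of earlier proofs. The
argument needs only $K=\Omega(\e^{-3}\log n)$, where the original needs roughly
$\e^{-6}\log^2 n$, and it also applies to several packing constraints.
\end{abstract}

\section{Introduction}

An online seller with limited stock must answer each buyer without knowing who
comes next. Little can be guaranteed if the buyers come in the worst possible
order. If they come in random order, the early buyers say a great deal about the
later ones, and a seller with $\Omega(1/\e^2)$ identical items can get a
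$(1-\e)$ fraction of the optimal value~\cite{Kle05}.

An algorithm that trusts its early observations can be misled by a few planted
ones. Bradac, Gupta, Singla and Zuzic~\cite{BGSZ20} introduced the
\emph{Byzantine secretary model} to study this weakness. Their main theorem says
that a large knapsack can be filled almost optimally however many outliers are
planted. The purpose of this paper is to give a simpler proof.

\subsection{The Model}

There are $n$ elements, each with a value $v(e)\ge0$ and a size $s(e)\in[0,1]$.
An adversary fixes these numbers, splits the elements into a \emph{green} set
$G$ and a \emph{red} set $R$, and fixes an arrival time $t_e\in[0,1]$ for each
red element, with an order for ties. After that, the green elements draw
independent uniform arrival times from $[0,1]$.

The algorithm knows $n$ and the knapsack size $K$. At each arrival it learns the
time, value and size, but not the color, and it selects or discards the element
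for good. The selected sizes must sum to at most $K$. Let $\gmax$ be a green
element of largest value. The benchmark of~\cite{BGSZ20} is
\[
\boxed{\,V^*:=\max\Big\{\sum_{e\in S}v(e)\;:\;S\subseteq G\setminus\{\gmax\},\
\sum_{e\in S}s(e)\le K\Big\}.\,}
\]

\subsection{Our Results}

\begin{theorem}[Knapsack]\label{thm:main}
Let $n\ge2$, let $1/\e\ge10$ be an integer, and let $K\ge10\,\e^{-3}\ln n$. The
algorithm of \S\ref{sec:alg} always selects total size at most $K$, and its
expected value is at least $(1-9\e)V^*$.
\end{theorem}

After rescaling $\e$, this is the $(1+\e)$-competitiveness theorem for
knapsacks~\cite[Theorem~1.2]{BGSZ20}. Unit sizes give the theorem for uniform
matroids~\cite[Theorem~1.1]{BGSZ20}. The original proof takes $K$ of order
$\e^{-6}\log^2n\,\log(\e^{-1}\log n)$.

\medskip\noindent\textbf{Other Settings.}
Bradac et al.\ also show that $\gmax$ may be kept in the benchmark if its value
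is roughly known. We recover this in \S\ref{sec:ext}, where we also extend
Theorem~\ref{thm:main} to several constraints. We do not address their separate
results for a single item and for non-uniform matroids.

\subsection{Related Work}

The proof in~\cite{BGSZ20} has two stages. The first assumes an estimate of
$V^*$. It rounds densities into levels, keeps cascading and dedicated budgets for
each level, and treats heavy levels by concentration and light levels by a
separate argument. The second removes the estimate by running another algorithm
with its own value levels in parallel, and splits into cases according to how
many elements carry the optimum. Subsampling then restores feasibility. We keep
three ideas from the second stage: selecting one random element, reading the
scale from the largest value seen before a checkpoint, and using $\gmax$ to make
up for the first valuable arrival.

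The closest later work is by Ghuge, Singla and Wang~\cite{GSW25}. They use
exponential pricing to get a $(1-O(\e))$ fraction of the green optimum with $d$
resources, improving the constant factor of Argue, Gupta, Molinaro and
Singla~\cite{AGMS22}. Their algorithm is given a $\beta$-approximation of the
optimum and needs budgets $\Omega(\e^{-2}\log(d\beta/\e))$, a better dependence
on $\e$ than ours. Their proof passes to a discretized model, and controls the
correlation between prices and arrivals by concentration for sampling without
replacement. To deduce the theorem of~\cite{BGSZ20} from it, one must still
remove the estimate. Our price is a variant of theirs and prevents overspending
for the same reason. Our proof has no discretization, no concentration bound,
and no reduction to the case of a known estimate.

Several other ingredients have earlier sources. Exponential prices go back at
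least to~\cite{AAP93}, and splitting value into revenue and utility is standard
for posted prices~\cite{FGL15}. A passage suppressed in the arXiv source
of~\cite{BGSZ20} sketches a constant-competitive threshold that rises with each
selection and falls with time. Prices are restarted in every interval
in~\cite{AGMS22}, and at the midpoint in~\cite{GSW25}. Deleting one element to
decouple it from a run is a familiar device; Abdi, Banihashem, Hajiaghayi and
Mittal~\cite{ABHM26} recently applied it to a price clock for the submodular
secretary problem. For related models of corrupted random order,
see~\cite{KM20,GKRS20}.

\section{Preliminaries and Techniques}

We write $v(S)$ and $s(S)$ for the total value and size of a set $S$. Let $S^*$
be a set attaining $V^*$, and let $\vmax$ be the largest value of any element,
red or green. We ignore the null event that a green element shares its arrival
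time with another element.

\subsection{Our Techniques}

Think of selling space at a price $p(t)$ per unit. We move the price so that the
revenue is at least about $K\int_0^1p(t)\,dt$ on \emph{every} input. Suppose each
green element faced the time-average of the price. Then the benchmark elements,
whose total size is at most $K$, would keep utility at least
$V^*-K\int_0^1p(t)\,dt$. In the sum of revenue and utility the price would cancel,
and with it everything the red elements had done.

There are two obstacles: the price is correlated with the arrival times, and we
do not know the scale at which it should start. Our contribution is one change
that deals with both. Each buyer also pays a fee of $\e$ times its own value.
The fee lets a multiplicative price start from \emph{zero}, so we can reset it
after every $\e$ units of time and carry no information across the reset. An
element then affects the price at time $t$ only if it arrives in the same
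interval as $t$, which for a green element has probability $\e$. The scale is
needed only to decide which buyers really enter the knapsack, and that decision
never feeds back into the price.

\section{Knapsack Byzantine Secretary}\label{sec:knapsack}

If $n\le K$ we select everything. So assume $n>K$, which implies $1/n\le\e^2$.

\subsection{The Algorithm}\label{sec:alg}

Let $k:=(1-2\e)K$, and split time into the $1/\e$ \emph{intervals}
$[0,\e),[\e,2\e),\dots,[1-\e,1]$. We maintain a \emph{price} $p$. It is set to
$0$ at the start of each interval, and between arrivals it decays according to
$dp/dt=-\e kp$. When an element $e$ arrives:
\begin{enumerate}[itemsep=2pt]
\item Its \emph{charge} is $\pi(e):=p\,s(e)+\e\,v(e)$. If $\pi(e)\le v(e)$, call
$e$ a \emph{winner} and set $p\gets p+\e\,\pi(e)$.
\item Select $e$ if it is a winner and $M/n^3<v(e)\le n^3M$, where $M$ is the
largest value seen in earlier intervals ($M:=0$ if there is none).
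\end{enumerate}
In addition, we draw an index uniformly from $\{1,\dots,n\}$ in advance and
select the element arriving in that position. Note that a winner raises the
price whether or not it is selected.

\subsection{The Analysis}

We first check the knapsack constraint.

\begin{lemma}[Feasibility]\label{lem:feas}
The selected elements always have total size at most $K$.
\end{lemma}

\begin{proof}
Fix an interval, and let $e_1,\dots,e_r$ be the elements of size at least $1/n$
that Step~2 selects in it, in order of arrival. Suppose $r\ge2$, so that $M>0$.
Just after $e_1$ the price is at least $\e^2v(e_1)\ge M/n^4$. Just before $e_r$
it is at most $v(e_r)/s(e_r)\le n^4M$. In between, no arrival lowers the price,
decay multiplies it by at least $\exp(-\e^2k)$, and each $e_j$ multiplies it by
at least $1+\e s(e_j)\ge\exp\big(\frac{\e s(e_j)}{1+\e}\big)$. Taking logarithms,
\[
\frac{\e}{1+\e}\sum_{1<j<r}s(e_j)\;\le\;\e^2k+8\ln n .
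\]
This also holds when $r<2$. The elements $e_1$, $e_r$ and those of size below
$1/n$ add at most $3$ to the size selected in the interval. Summing over the
$1/\e$ intervals and counting the random element, the total is at most
\[
(1+\e)\big(k+8\e^{-2}\ln n\big)+3/\e+1\;\le\;(1-\e)K+10\,\e^{-2}\ln n\;\le\;K.
\qedhere
\]
\end{proof}

We now turn to the value. Call an element of either color \emph{significant} if
its value exceeds $\vmax/n^3$. Call an interval \emph{live} if a significant
element arrived in an earlier interval. Let $X(t)$ be the indicator that time $t$
lies in a live interval, and let $W$ be the set of winners in live intervals.

\begin{lemma}[Value of the Winners]\label{lem:value}
For every fixed $S\subseteq G$ with $s(S)\le K+1$,
\[
\E[v(W)]\;\ge\;(1-5\e)\sum_{e\in S}v(e)\,\E[X(t_e)].
\]
\end{lemma}

Let $p(t)$ be the price at time $t$, before any arrival at that time is
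processed. Define $q(t):=X(t)\,p(t)$ and $P:=\int_0^1\E[q(t)]\,dt$. The lemma
rests on two claims about $P$.

\begin{claim}[Revenue]\label{clm:rev}
$\E\big[\sum_{e\in W}\pi(e)\big]\ge kP$.
\end{claim}

\begin{proof}
Within an interval, the price rises in total by $\e$ times the sum of the
winners' charges, and falls in total by $\e k\int p(t)\,dt$. It starts at zero
and stays nonnegative, so the rise is at least the fall. Sum over the live
intervals and take expectations.
\end{proof}

\begin{claim}[Price Faced by a Green Element]\label{clm:green}
$\E[q(t_e)]\le P/(1-\e)$ for every $e\in G$.
\end{claim}

\begin{proof}
Let $q_e$ be the function $q$ for the arrival sequence with $e$ deleted, keeping
all parameters and the significance threshold unchanged. Then $q_e$ is
independent of $t_e$. Also $q(t_e)=q_e(t_e)$, since both are determined by the
arrivals before $t_e$. Hence $\E[q(t_e)]=\int_0^1\E[q_e(t)]\,dt$.

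Now fix $t$. With probability $1-\e$, independently of $q_e$, the element $e$
arrives outside the interval containing $t$. In that case deleting $e$ does not
change $p(t)$ and cannot increase $X(t)$, so $q(t)\ge q_e(t)$. As $q\ge0$, we
get $\E[q(t)]\ge(1-\e)\,\E[q_e(t)]$. Integrate over $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:value}]
Let $\alpha:=(1-\e)k/(K+1)$. Since $K/(K+1)\ge1-\e$, we have
$1-4\e\le\alpha\le1$. The winners are exactly the elements with
$v(e)-\pi(e)\ge0$, so
\begin{align*}
v(W)&=\sum_{e\in W}\pi(e)+\sum_{e\in R\cup G}X(t_e)\max\{v(e)-\pi(e),0\}\\
&\ge\sum_{e\in W}\pi(e)+\alpha\sum_{e\in S}
\Big((1-\e)\,v(e)X(t_e)-s(e)\,q(t_e)\Big).
\end{align*}
Take expectations. The first sum contributes at least $kP$ by
Claim~\ref{clm:rev}. The subtracted terms total at most
$\alpha(K+1)P/(1-\e)=kP$ by Claim~\ref{clm:green}. These cancel, and
$\alpha(1-\e)\ge1-5\e$.
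\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Feasibility is Lemma~\ref{lem:feas}. If $\vmax\ge nV^*$, the random element alone
has expected value at least $V^*$. So assume $\vmax<nV^*$. Then the insignificant
elements have total value at most $\vmax/n^2\le\e V^*$. In a live interval
$\vmax/n^3<M\le\vmax$, so Step~2 selects every significant winner. The
algorithm's value is therefore at least $v(W)-\e V^*$.

Let $S$ consist of the significant elements of $S^*\cup\{\gmax\}$, and let
$m:=|S|$. Then $s(S)\le K+1$ and $v(S\setminus\{\gmax\})\ge(1-\e)V^*>0$. In
particular some element of $S^*$ is significant, so $\gmax\in S$ and $m\ge2$.

If $e\in S$ arrives in an interval that is not live, then either $e$ is the first
element of $S$ to arrive, or it falls in the same interval as the first element
of $S\setminus\{e\}$. These events have probabilities $1/m$ and $\e$. Thus
\[
\E[X(t_e)]\;\ge\;1-1/m-\e\;\ge\;(1-2\e)(1-1/m).
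\]
Since $\gmax$ has the largest value in $S$, we also have
$(1-1/m)\,v(S)\ge v(S\setminus\{\gmax\})\ge(1-\e)V^*$. By Lemma~\ref{lem:value},
the algorithm's expected value is at least
\[
(1-5\e)(1-2\e)(1-\e)V^*-\e V^*\;\ge\;(1-9\e)V^*.\qedhere
\]
\end{proof}

\section{Two Extensions}\label{sec:ext}

The proof of the main theorem is now complete. In the two variants below, $n$
and $\e$ are as in Theorem~\ref{thm:main}, and we may again assume $n>K$.

\subsection{Keeping the Largest Green Element}

Let $\OPT$ be the largest value of a feasible subset of $G$.

\begin{theorem}[Known Scale]
Suppose the algorithm is given $\beta\ge1$ and a number
$\hat v\in[v(\gmax)/\beta,\ \beta\,v(\gmax)]$. If $K\ge10\,\e^{-3}\ln(\beta n)$,
it can select a feasible set of expected value at least $(1-6\e)\OPT$.
\end{theorem}

\begin{proof}
Put $N:=\beta n$, and change the range in Step~2 to
$\hat v/N^3<v(e)\le N^3\hat v$. The proof of Lemma~\ref{lem:feas} applies with
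price bounds $\hat v/N^4$ and $N^4\hat v$, and hence with $\ln N$ in place of
$\ln n$.

Thanks to the random element, we may assume
$\vmax<n\,\OPT\le n^2v(\gmax)\le N^3\hat v$. A discarded winner then has value at
most $\hat v/N^3\le\OPT/n^3$, so together the discarded winners are worth at most
$\e\,\OPT$. Declare every interval live. The proofs of both claims and of
Lemma~\ref{lem:value} hold word for word with $X\equiv1$. Taking $S$ to be an
optimal green set gives $\E[v(W)]\ge(1-5\e)\OPT$.
\end{proof}

\subsection{Several Packing Constraints}

Now each element has a size vector $(s_1(e),\dots,s_d(e))\in[0,1]^d$. A set $S$
is feasible if $s_j(S)\le K$ for all $j$, and $V^*$ is the largest value of a
feasible subset of $G\setminus\{\gmax\}$.

\begin{theorem}[Packing]
If $K\ge10\,\e^{-3}\ln(dn)$, an algorithm with no estimate of the values can
select a feasible set of expected value at least $(1-9\e)V^*$.
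\end{theorem}

\begin{proof}
Keep a price $p_j$ for each constraint, with the same resets and decay. Let
$\pi_j(e):=p_js_j(e)+\e v(e)/d$ and $\pi(e):=\sum_j\pi_j(e)$. A winner raises
each $p_j$ by $\e\pi_j(e)$. The rest of the algorithm is unchanged.

The proof of Lemma~\ref{lem:feas} applies to each coordinate. The lower bound on
the price becomes $M/(dn^4)$, so $\ln(dn)$ replaces $\ln n$. Define $q_j$ and
$P_j$ from $p_j$ as before. The proofs of the two claims give
$\E[\sum_{e\in W}\pi_j(e)]\ge kP_j$ and, for green $e$,
$\E[q_j(t_e)]\le P_j/(1-\e)$. In the proof of Lemma~\ref{lem:value}, the term
$s(e)q(t_e)$ becomes $\sum_js_j(e)q_j(t_e)$. If $s_j(S)\le K+1$ for all $j$, the
cancellation takes place in each coordinate. The proof of
Theorem~\ref{thm:main} then applies as written.
\end{proof}

\section{Conclusion}

A single price that is regularly reset to zero proves the Byzantine knapsack
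theorem, using only independence and linearity of expectation. Each of the
$1/\e$ resets costs $O(\e^{-1}\log n)$ space, and fitting this into $\e K$ is what
requires $K=\Omega(\e^{-3}\log n)$. Is there an equally short argument for $K$ of
order $\e^{-2}\log n$ that uses no estimate of the optimum? And how much of the
dependence on $n$ is necessary?

\end{document}
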